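# Stationary and smooth realizations of tail correlation functions

Claude

*Autonomous unpublished manuscript*

**Abstract.** Fiebig, Strokorb and Schlather proved that every tail correlation function is realized by a max-stable process of Tawn–Molchanov type. We determine when a realization can be stationary and when it can have regular paths. The stationary version of their theorem holds on a countable group if and only if the group is amenable. As a consequence, non-abelian free groups carry invariant $L^1$-kernels with no equivariant embedding in $L^1$, which answers a question of Cornulier, Stalder and Valette. On $\mathbb R^d$, the tail correlation functions of processes with upper semicontinuous paths, and of those with $C^\infty$ paths, are exactly the sequential limits of continuous ones. We also answer the three open questions of Fiebig, Strokorb and Schlather on the tail correlation polytope.

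## 1. Background and results

Let $(X_t)_{t\in T}$ have identical margins with upper endpoint $u^*$. Its *tail correlation function* (TCF) is
$$\chi(s,t)=\lim_{u\uparrow u^*}P(X_s>u\mid X_t>u),$$
provided the limits exist.

The main theorem of Fiebig, Strokorb and Schlather [FSS, Theorem 10] states that every TCF is the TCF of a Tawn–Molchanov (TM) max-stable process, and that the TCFs form the pointwise closure of the TCFs of binary processes. Embrechts, Hofert and Wang [EHW] independently obtained the binary description for finite $T$. Janßen, Neblung and Stoev [JNS] related it to $L^1$-embeddings and proved that realizability is NP-complete. Stationary models for particular classes of TCFs are given in [SBS].

### Stationarity

Let a group $G$ act on $T$. A kernel $\chi$ is *invariant* if $\chi(gs,gt)=\chi(s,t)$. A process is *stationary* if all its finite-dimensional laws are invariant. Groups act on themselves by left multiplication.

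**Theorem 1.** For a countable group $G$ the following are equivalent.

(a) $G$ is amenable.

(b) On every $G$-set, every invariant TCF is the TCF of a stationary TM process.

(c) Every invariant TCF on $T=G$ is the TCF of some stationary process.

Moreover, if $G$ is nonamenable and $k\ge2$, there is a TM process on $G$ whose $k$-dimensional laws are invariant but whose TCF is not that of any stationary process.

For the trivial group, (b) is the realization theorem of [FSS]. The implication (a)⇒(b) uses a known fixed point argument; see [LM] for abelian groups and [CSV, Proposition 2.8] for amenable groups. The main new content is the converse, for every nonamenable group.

A *measured walls structure* for a kernel $\kappa$ on a countable set is a measure on its subsets such that the subsets separating $x$ from $y$ have mass $\kappa(x,y)$. Cornulier, Stalder and Valette [CSV, Proposition 2.8] show that an invariant such measure exists exactly when $\kappa$ embeds equivariantly in an $L^1$-space. For amenable groups they show that this holds for every invariant $L^1$-embeddable kernel. In the remark after that proposition they leave the general case open, and single out free groups acting on themselves.

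**Corollary 2.**

(a) A countable group $G$ is amenable if and only if every $\{0,1\}$-valued process on $G$ with invariant bivariate laws has the same bivariate laws as a stationary process.

(b) For every countable nonamenable $G$, the $G$-set $G\sqcup\{*\}$ carries an invariant $L^1$-embeddable kernel with no invariant measured walls structure.

(c) Every free group of finite rank at least 2, acting on itself, carries such a kernel.

### Sample paths

By [FSS, Corollary 11], a continuous TCF has a stochastically continuous realization. Which TCFs have upper semicontinuous realizations is left open in [FSS, Remark 13].

**Theorem 3.** For a function $\chi$ on $\mathbb R^d\times\mathbb R^d$ the following are equivalent.

(a) $\chi$ is the pointwise limit of a sequence of continuous TCFs.

(b) $\chi$ is the TCF of a process with $C^\infty$ paths.

(c) $\chi$ is the TCF of a process with upper semicontinuous paths.

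(d) $\chi$ is the TCF of a stochastically continuous process.

If $\chi$ is also translation invariant, the process in (b) can be taken stationary and mixing.

As printed, [FSS, Corollary 11] also asserts that (d) forces $\chi$ to be continuous. This holds for TM processes but not in general: a smooth Gaussian process can have TCF $1_{s=t}$. Theorem 3 gives the correct condition.

### The polytope

The TCFs on $n$ points form a full-dimensional polytope $\mathrm{TCF}_n\subset\mathbb R^{\binom n2}$, whose points we view as symmetric matrices with unit diagonal. It satisfies the *hypermetric inequalities* $b^\top\chi b\ge\sum_i b_i$ for $b\in\mathbb Z^n$. Let $v_0$ and $v_1$ be the vertices with all off-diagonal entries $0$ and $1$, respectively. The next theorem answers Questions (F), (G) and (H) of [FSS].

**Theorem 4.**

(F) The facet inequalities through $v_0$ or $v_1$ imply positive semidefiniteness if and only if $n\le5$.

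(G) For every $n\ge7$ there are non-hypermetric facets through $v_1$. For $n\ge3$ no hypermetric inequality with $\sum b_i=0$ defines a facet.

(H) For all sufficiently large $n$, the hypermetric facet inequalities do not imply positive semidefiniteness.

Parts (F) and (G) follow quickly from known facts about the cut cone. Part (H) needs a new construction. We do not determine the smallest $n$ in (H).

## 2. The amenable case

We use the following results of [SS], restated in [FSS, Section 1]. Let $\Theta(T)$ be the set of completely alternating functions $\theta$ on the finite subsets of $T$ with $\theta(\emptyset)=0$ and $\theta(\{t\})=1$.

- $\Theta(T)$ is convex and compact under pointwise convergence.
- Each $\theta\in\Theta(T)$ defines a TM process with TCF $2-\theta(\{s,t\})$. Its law on a finite set $K$ is given by a formula involving only the values $\theta(L)$, $L\subset K$.
- If $\nu$ is a measure on subsets $A\subset T$ with $\nu(t\in A)=1$ for all $t$, then $K\mapsto\nu(A\cap K\ne\emptyset)$ belongs to $\Theta(T)$.

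By [FSS, Theorem 10], every TCF on a finite set has the form $\nu(s,t\in A)$ for a finite measure $\nu$.

**Lemma 5.** Let $G$ act on $T$. The TCFs of stationary processes are exactly those of stationary TM processes, and they form a closed set. If $G$ is amenable, this set contains every invariant TCF.

*Proof.* The invariant elements of $\Theta(T)$ form a compact set, and their TM processes are stationary. The corresponding TCFs therefore form a closed set. If $X$ is stationary and $u<u^*$, then
$$\theta_u(K)=P\big(\max_{t\in K}X_t>u\big)\big/P(X_{t_0}>u)$$
is an invariant element of $\Theta(T)$, and $2-\theta_u(\{s,t\})=P(X_s>u\mid X_t>u)$. So the TCF of $X$ lies in that closed set.

If $\chi$ is an invariant TCF, the set of $\theta\in\Theta(T)$ inducing $\chi$ is compact, convex and $G$-invariant. It is nonempty by [FSS, Theorem 10]. For amenable $G$ it contains a fixed point, by Day's theorem. ∎

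This proves (a)⇒(b) in Theorem 1, and (b)⇒(c) is trivial.

## 3. The nonamenable case

A *cylinder event* is a condition on $A\subset G$ involving finitely many points. A *content* is a finitely additive $[0,\infty]$-valued function on cylinder events.

**Proposition 6.** Let $G$ be countable and nonamenable, and let $k\ge2$. There are a measure $\nu$ on subsets of $G$ and a number $0<m<\infty$ such that:

(i) $\nu(x\in A)=m$ for all $x$, and $\nu(gK\subset A)=\nu(K\subset A)$ whenever $1\le|K|\le k$;

(ii) no invariant content $\lambda$ satisfies $\lambda(x,y\in A)=\nu(x,y\in A)$ for all $x,y$.

This implies the rest of Theorem 1. Take the TM process of $\theta(K)=\nu(A\cap K\neq\emptyset)/m$. By (i) and inclusion–exclusion its $k$-dimensional laws are invariant. Its TCF is $\nu(x,y\in A)/m$. Suppose a stationary process $X$ had this TCF. There are countably many cylinder events, so along some sequence $u_n\uparrow u^*$ all the limits
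$$\lambda(\mathcal E)=m\lim_n\frac{P(\{g:X_g>u_n\}\in\mathcal E)}{P(X_e>u_n)}$$
exist in $[0,\infty]$. They define an invariant content contradicting (ii).

To prove the proposition we take an invariant forest of mean degree greater than 2. It can be oriented with out-degrees at most 1, but not invariantly. We encode such an orientation so that any $k$ observations reveal nothing about it, while pairwise statistics certify that it exists.

The encoding uses Shamir's secret sharing [Sh] and the idea of checking pairs of views from zero-knowledge proofs [IKOS]. The forest comes from path counting as in [PS]. The final contradiction is an instance of mass transport [BLPS].

### 3.1. A forest avoiding prescribed differences

Fix a finitely generated nonamenable subgroup $G_0\le G$. By Kesten's theorem, after taking a convolution power, there is a symmetric finitely supported probability $\mu$ on $G_0$ whose convolution operator on $\ell^2(G_0)$ has norm at most $1/40$. Put
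$$S=\operatorname{supp}\mu\setminus\{e\},\qquad \tau=\sum_{n\ge0}4^n\mu^{*n}.$$
Then $\|4^n\mu^{*n}\|_2\le10^{-n}$, so $\|\tau\|_2<2$.

**Lemma 7.** Let $W\subset G$ satisfy $\sum_{w\in W}\tau(w)\le1/(2|S|)$. There is an invariant random forest $F$ on $G$, with edges of the form $\{g,gs\}$ for $s\in S$, such that $E\deg_F(e)>2$ and no component contains both $g$ and $gw$ for any $g\in G$, $w\in W$.

*Proof.* Open each edge $\{g,gs\}$ independently with probability $4\mu(s)$. The mean open degree is $4(1-\mu(e))\ge3.9$. Counting self-avoiding paths shows that $g$ is connected to $gw$ with probability at most $\tau(w)$. Counting cycles shows that the mean number of edges at $e$ lying on an open cycle is at most $\sum_{n\ge3}4^n\mu^{*n}(e)<0.01$.

Call $g$ bad if it is connected to $gw$ for some $w\in W$. Delete all open edges that lie on an open cycle or have a bad endpoint. The second rule costs at most $2|S|\sum_W\tau\le1$ in mean degree. Since $\tau(e)\ge1$, we have $e\notin W$, so the remaining forest has the required properties. ∎

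### 3.2. Generic words

Consider words in letters, their inverses, and constants from $G_0$. Call a word *generic* if some letter occurs

1. exactly once; or
2. exactly twice, with the same exponent; or
3. exactly twice, with opposite exponents, and the subword between the two occurrences contains some letter exactly once.

**Lemma 8.** Given finitely many generic words and $\delta>0$, the letters can be given values in $G_0$ so that the values $w$ of the words satisfy $\sum_w\tau(w)<\delta$.

*Proof.* Tointon [To] proved that, for a symmetric finitely supported generating probability $\eta$ on $G_0$ with $\eta(e)>0$, one has $\eta^{*n}(xH)\to1/[G_0:H]$ uniformly in $x$ and in the subgroup $H$.

So for $0<\varepsilon<1/2$ there is a probability $\pi_1$ giving mass at most $\varepsilon$ to each set $xHy$ with $H$ of infinite index. The same holds for $\pi=\pi_1*\pi_1$. Choose the letters independently with law $\pi$. We claim that every generic word $w$ satisfies
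$$P(w=c)\le\sqrt{2\varepsilon}\qquad\text{for all }c.\tag{1}$$

Let $\Delta\le G_0$ be the subgroup of elements whose centralizer has finite index. Its finitely generated subgroups have centres of finite index. Hence $\Delta$ is amenable, and so has infinite index in $G_0$.

In case 1, the equation $w=c$ determines one letter from the others, so its probability is at most $\varepsilon$.

In case 3, the enclosed subword $\alpha$ lies in $\Delta$ with probability at most $\varepsilon$. Given the other letters, $w=c$ confines the repeated letter to a coset of the centralizer of $\alpha$. The total probability is at most $2\varepsilon$.

In case 2 we use a standard argument relating squares to centralizers (compare [LdS]). Given the other letters, the equation reads $x\alpha x=\beta$. Let $Z$ be its solution set, and let $a,a',y$ be independent with law $\pi_1$. By Cauchy–Schwarz,
$$\pi(Z)^2\le P(ay\in Z,\ a'y\in Z).$$
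On this event, $v=a'y\alpha$ and $b=aa'^{-1}$ satisfy $(bv)^2=v^2$, that is, $vbv^{-1}=b^{-1}$. Given $a,a'$, this confines $y$ to a two-sided translate of the centralizer of $b$. Since $P(b\in\Delta)\le\varepsilon$, we get $\pi(Z)^2\le2\varepsilon$. This proves (1).

By (1) and Cauchy–Schwarz, $E\tau(w)\le\|\tau\|_2(2\varepsilon)^{1/4}$. Take $\varepsilon$ small. ∎

### 3.3. Hiding an orientation

Let $F$ be any invariant random forest with edges of the form $\{g,gs\}$, $s\in S$, and $E\deg_F(e)>2$. Enumerate $G$ and orient each component towards its first vertex.

Fix a prime field $\mathbb F$ with more than $2k+1$ elements. Let $z_{g,s}$ be the indicator of $\{g,gs\}\in F$, and let $y_{g,s}$ be the indicator that $g$ points to $gs$. In $\mathbb F$,
$$y_{g,s}y_{g,s'}=0\quad(s\ne s'),\qquad y_{g,s}+y_{gs,s^{-1}}=z_{g,s}.\tag{2}$$

Given $F$, choose independent uniform polynomials $p_{g,s}$ over $\mathbb F$ of degree at most $k$ with $p_{g,s}(0)=y_{g,s}$. Put
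$$Q_g=\Big((p_{g,s})_s,\ (p_{g,s}p_{g,s'})_{s\ne s'},\ (p_{g,s}+p_{gs,s^{-1}}-z_{g,s})_s\Big).$$
Let $V$ be the vector space of tuples of polynomials, indexed in the same way, in which the entries of the first block have degree at most $k$, and the entries of the other two blocks have degree at most $2k$ and vanish at $0$. By (2), $Q_g\in V$. Independently for each $g$, choose $M_{g,0},\dots,M_{g,k}\in V$ uniformly subject to $\sum_lM_{g,l}=Q_g$.

Each vertex $g$ now receives $3k+2$ *cells*.

- For $0\le l\le k$, *mask cell* $l$ holds $M_{g,l}$.
- For $1\le j\le2k+1$, *evaluation cell* $j$ holds the record $(z,a,a',c)$ given by
$$z_s=z_{g,s},\qquad a_s=p_{g,s}(j),\qquad a'_s=p_{gs,s^{-1}}(j),\qquad c_l=M_{g,l}(j).$$

The cells pass the following tests, each of which involves at most two cells.

- **T1.** In each evaluation cell, $\sum_lc_l=\big((a_s),(a_sa_{s'}),(a_s+a'_s-z_s)\big)$.
- **T2.** Any two evaluation cells at $g$ have the same $z$.
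- **T3.** The entry $c_l$ of evaluation cell $j$ at $g$ is the value at $j$ of mask cell $l$ at $g$.
- **T4.** The entry $a'_s$ of evaluation cell $j$ at $g$ equals the entry $a_{s^{-1}}$ of evaluation cell $j$ at $gs$.

**Lemma 9.** Select at most $k$ of the $3k+2$ cell names. The joint law of $F$ and the selected cells at all vertices is $G$-invariant.

*Proof.* Let $J$ be the set of selected evaluation points, and let $l_0$ be a mask index that is not selected. A uniform polynomial of degree at most $k$ with prescribed constant term has independent uniform values at any $k$ distinct nonzero points. Hence the variables $p_{g,s}(j)$ for $j\in J$ and $M_{g,l}$ for $l\ne l_0$ are independent, uniform, and independent of $F$.

The selected cells are equivariant functions of these variables and $F$. Indeed, T1 supplies the only missing entries, $M_{g,l_0}(j)$. ∎

A *symbol* is a cell name together with a value of the appropriate format. The finite set $I$ of symbols depends only on $S$, $k$ and $\mathbb F$, and not on $F$. A symbol is *active* at $g$ if the named cell at $g$ holds that value. Write $g\sim h$ if $g$ and $h$ lie in the same component of $F$, and put
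$$b(i)=P(i\text{ active at }e),\qquad b(i,h,i')=P(e\sim h,\ i\text{ active at }e,\ i'\text{ active at }h).$$

**Lemma 10.** There do not exist an invariant content $\lambda$ and cylinder events $E_{g,i}=gE_{e,i}$ such that
$$\lambda(E_{e,i}\cap E_{h,i'})=b(i,h,i')\qquad(i,i'\in I,\ h\in S\cup\{e\}).\tag{3}$$

*Proof.* Suppose they exist. We only use the vertices in $S\cup\{e\}$ and discard finitely many null events, so finite additivity suffices.

Take $h=e$ in (3). The events $E_{g,i}$ with a given cell name are almost disjoint, and their union has mass 1. For two different names, the intersection of these unions also has mass 1. Let $N_g$ be the event that, for every name, exactly one of the corresponding $E_{g,i}$ occurs. Then $\lambda(N_g)=1$, and $E_{g,i}\subset N_g$ almost everywhere.

On $N_g$, every cell at $g$ thus has a value. Symbols or pairs of symbols that fail a test have $b=0$. So T1–T3 hold almost everywhere on $N_g$, and T4 holds almost everywhere on $N_g\cap N_{gs}$.

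Let $Z_s$ be the part of $N_e$ on which the first evaluation cell has $z_s=1$. Then $\lambda(Z_s)=P(\{e,s\}\in F)$. If an evaluation symbol $i$ with $z_s=1$ is active at $e$, then $e\sim s$. Hence $\sum_{i'}b(i,s,i')=b(i)$, where $i'$ runs over the symbols with one fixed name. By (3), $Z_s\subset N_s$ almost everywhere.

On $N_g$, add the mask cells to obtain an element of $V$, and call its first block $(\tilde p_{g,s})_s$. By T1 and T3, the entry $a_s$ of evaluation cell $j$ is $\tilde p_{g,s}(j)$. The same tests show that, for $s\ne s'$, the product $\tilde p_{g,s}\tilde p_{g,s'}$ agrees at $2k+1$ points with a polynomial of degree at most $2k$ vanishing at $0$. Therefore $\tilde p_{g,s}(0)\tilde p_{g,s'}(0)=0$. So the events
$$O_{g,s}=N_g\cap\{\tilde p_{g,s}(0)\ne0\},\qquad s\in S,$$
are almost disjoint.

In the same way, the third block and T1–T4 give $\tilde p_{e,s}(0)+\tilde p_{s,s^{-1}}(0)=1$ almost everywhere on $Z_s$. Thus $Z_s\subset O_{e,s}\cup O_{s,s^{-1}}$ almost everywhere. By invariance,
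$$E\deg_F(e)=\sum_s\lambda(Z_s)\le\sum_s\big(\lambda(O_{e,s})+\lambda(O_{e,s^{-1}})\big)\le2,$$
a contradiction. ∎

### 3.4. Proof of Proposition 6

It remains to encode the symbols in a single subset of $G$.

**Choice of offsets.** Let $R=I\times\mathbb Z/4$ and $\sigma(i,a)=(i,a+1)$. Introduce a letter $t_r$ for each $r\in R$, and put $d_r=t_r^{-1}t_{\sigma r}$. Consider the following words, where $h\in S\cup\{e\}$ and all indices lie in $R$:

- **W1.** $t_ut_v^{-1}$, for $u\ne v$.
- **W2.** $t_ut_r^{-1}h\,t_{r'}t_v^{-1}$, for $r\ne r'$ and $(u,v)\ne(r,r')$.
- **W3.** $t_u\,t_{\sigma\rho}^{-1}t_\rho t_r^{-1}h\,t_{r'}\,t_v^{-1}$, for $r\notin\{\rho,r',\sigma r'\}$.

All these words are generic. This is clear for W1. In W2, one of $t_r,t_{r'}$ occurs once unless $(u,v)=(r',r)$, and then case 2 applies.

In W3, the possible coincidences among the four middle indices are $\sigma\rho=r$, $\rho=r'$ and $\sigma\rho=r'$. The conditions on $r$, and the fact that $\sigma$ has no fixed point, allow at most one of them. Suppose no letter occurs exactly once in the whole word. Then exactly one coincidence holds, and $u,v$ are the other two middle indices. The first two coincidences give case 2. The third gives case 3, with enclosed subword $t_\rho t_r^{-1}h$.

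By Lemma 8, choose $t_r\in G_0$ so that the set $W$ of values of these words satisfies the hypothesis of Lemma 7. Take the forest $F$ from that lemma and build the cells on it. Call $r=(i,a)$ active when $i$ is active, and extend the notation $b$ accordingly. Exactly $m=4(3k+2)$ elements of $R$ are active at each vertex.

**The measure.** For a component $C$ of $F$, put
$$A(C)=\{gt_r:g\in C,\ r\text{ active at }g\},\qquad \nu=E\sum_C\delta_{A(C)}.$$
By W1, each point of $A(C)$ has a unique representation $gt_r$ with $g\in C$. Hence
$$\nu(x_1,\dots,x_n\in A)=\sum_{r_1,\dots,r_n}P\big(x_1t_{r_1}^{-1}\sim\dots\sim x_nt_{r_n}^{-1},\ r_j\text{ active at }x_jt_{r_j}^{-1}\text{ for all }j\big).$$
For $n\le k$ this is invariant by Lemma 9, and for $n=1$ it equals $\sum_rb(r)=m$. This proves (i).

In particular $\nu(x,y\in A)=\varphi(x^{-1}y)$, where
$$\varphi(x)=\sum_{u,v}b(u,\,t_uxt_v^{-1},\,v).$$
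Since $b(u,w,v)=0$ for $w\in W$, the words W2 and W3 give, for $h\in S\cup\{e\}$,
$$\varphi(t_r^{-1}ht_{r'})=b(r,h,r')\qquad(r\ne r'),\tag{4}$$
$$\varphi(d_\rho^{-1}t_r^{-1}ht_{r'})=0\qquad(r\notin\{\rho,r',\sigma r'\}).\tag{5}$$

**Decoding.** Suppose an invariant content satisfies $\lambda(x,y\in A)=\varphi(x^{-1}y)$. Say that $x$ *has type* $r$ if both $x$ and $xd_r$ lie in $A$.

Taking $h=e$ and $r'=\sigma r$ in (4) and (5) gives $\varphi(d_r)=b(r)$, and $\varphi(d_\rho^{-1}d_r)=0$ for $\rho\ne r$. So the events "$x$ has type $r$" are almost disjoint, and their masses add up to $m=\lambda(x\in A)$. Almost everywhere on $\{x\in A\}$, the point $x$ therefore has exactly one type.

Let $r=(i,0)$ and $r'=(i',2)$. By (4), the event $\{t_r,ht_{r'}\in A\}$ has mass $b(i,h,i')$. By (5), almost everywhere on this event $t_r$ has no type $\rho\ne r$, so it has type $r$. Applying (5) to $(r',h^{-1},r)$ shows likewise that $ht_{r'}$ has type $r'$.

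Let $E^a_{g,i}$ be the event that $gt_{(i,a)}$ has type $(i,a)$. We have shown that
$$\lambda(E^0_{e,i}\cap E^2_{h,i'})=b(i,h,i').$$
Both $E^0_{e,i}$ and $E^2_{e,i}$ have mass $b(i)$, so the case $h=e$, $i'=i$ shows that they agree almost everywhere. The events $E^0_{g,i}$ therefore satisfy (3), contradicting Lemma 10. This proves (ii) and completes the proof of Theorem 1. ∎

## 4. Proof of Corollary 2

**(a)** For amenable $G$, apply Day's theorem to the compact convex set of laws on $\{0,1\}^G$ with the given bivariate laws.

For nonamenable $G$, let $X$ be the TM process of Theorem 1. The binary processes $1_{\{X_g>n\}}$ have invariant bivariate laws, and their TCFs converge to that of $X$. By the closedness in Lemma 5, for large $n$ no stationary process has these bivariate laws.

**(b)** With $\nu$ from Proposition 6, map $g$ to $1_{\{g\in A\}}\in L^1(\nu)$ and $*$ to $0$. The resulting kernel is invariant. Given an invariant measured walls structure for it, replace each set containing $*$ by its complement. This yields an invariant measure contradicting Proposition 6(ii).

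**(c)** Let $G$ be a perfect nonamenable group with two generators, such as the $(2,3,7)$ triangle group. Put $U=G\times\mathbb Z/2$ and $\Gamma=U\times\mathbb Z$. A free group of rank at least 2 maps onto $G$ and onto $\mathbb Z/2\times\mathbb Z$. The product map onto $\Gamma$ is surjective, because the commutator subgroup maps onto $G$.

It suffices to find a kernel on $\Gamma$. Indeed, in a measured walls structure for the pulled-back kernel, almost every set is a union of fibres, so the structure descends to $\Gamma$.

Let $Y$ be the binary counterexample on $G$ from (a), and let $\xi$ be independent and uniform on $\mathbb Z/2$. Define $H:U\to\mathbb Z$ by $H(g,\xi)=0$ and $H(g,\xi+1)=1+Y_g$. The kernel
$$\kappa\big((v,n),(v',n')\big)=E\,|H(v)-n-H(v')+n'|$$
is invariant and $L^1$-embeddable. Suppose it has an invariant measured walls structure.

If $\kappa$ is additive along a finite sequence of points, the indicator of almost every set changes value at most once along that sequence. Apply this to the lines $\{v\}\times\mathbb Z$ and to the sequences
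$$(v',n-2),\ (v,n),\ (v,n+1),\ (v',n+3).$$
It follows that almost every set is either a union of lines or, up to complementation, of the form $\{(v,n):n>H'(v)\}$ for a function $H':U\to\mathbb Z$.

Among sets of the second kind, each event $\{H'(v)=0\}$ has mass 1 and is a fundamental domain for $\mathbb Z$. These events therefore all induce the same probability law on the increments of $H'$, and this law is $U$-invariant. Summing over translates by $\mathbb Z$ gives
$$E|H(v)-H(v')-n|=E|H'(v)-H'(v')-n|+c(v,v'),$$
where $c(v,v')\ge0$ is the contribution of the unions of lines and does not depend on $n$. Taking second differences in $n$ shows that $H'(v)-H'(v')$ has the same law as $H(v)-H(v')$.

Thus $D(g,g')=H'(g,1)-H'(g',0)$ takes values in $\{\pm1,\pm2\}$, and changes by at most 1 when one argument changes. So $D$ has constant sign and oscillation at most 1. Hence one of $H'(\cdot,0)$ and $H'(\cdot,1)$ is constant.

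The binary process $Y'_g=|D(g,g)|-1$ is stationary. It satisfies $EY'_g=EY_g$ and
$$E|Y'_g-Y'_{g'}|=\sum_{i=0,1}E|H'(g,i)-H'(g',i)|=E|Y_g-Y_{g'}|.$$
It therefore has the same bivariate laws as $Y$, a contradiction. ∎

## 5. Proof of Theorem 3

The implication (b)⇒(c) is trivial.

For (c)⇒(d), put $Z=\arctan X$ and let $t_n\to t$. Upper semicontinuity and dominated convergence give $E(Z_{t_n}-Z_t)^+\to0$. The means are equal, so $E|Z_{t_n}-Z_t|\to0$.

For (d)⇒(a), choose thresholds $u_n\uparrow u^*$ below $u^*$ that are not atoms of the margin. The binary processes $1_{\{X_t>u_n\}}$ have continuous TCFs, and these converge to $\chi$.

Now assume (a), with continuous TCFs $\chi_n\to\chi$. Let $B_r$ be the closed ball of radius $r$ about $0$.

**Lemma 11.** For each $n$ there is a finite, finitely supported measure $\nu_n$ on smooth functions $f:\mathbb R^d\to[0,1]$ supported in $B_{n+1}$, such that $\nu_n(f(t)>0)\le2^d$ for all $t$, and
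$$|\nu_n(f(s)>u,\ f(t)>u)-\chi_n(s,t)|\le1/n\qquad(s,t\in B_n,\ 0<u<1).\tag{6}$$

*Proof.* Take a smooth $\phi\ge0$ supported in $(-1,1)^d$ whose integer translates sum to 1. Let $\delta\sqrt d<1/2$ and $M=\delta\mathbb Z^d\cap B_{n+1/2}$. Write $\chi_n(z,z')=\nu(z,z'\in A)$ on $M$, and let $\nu_n$ be the image of $\nu$ under $A\mapsto f_A$, where
$$f_A(t)=\sum_{z\in A}\phi\big((t-z)/\delta\big).$$
The set $N(t)$ of lattice points with $\|t-z\|_\infty<\delta$ has at most $2^d$ elements. This gives the first bound.

For $t\in B_n$ choose $z_t\in N(t)$. The value $f_A(t)$ is a convex combination of the numbers $1_A(z)$, $z\in N(t)$. So it equals $1_A(z_t)$ outside a set of measure at most $\sum_{z\in N(t)}2(1-\chi_n(z,z_t))$. Uniform continuity of $\chi_n$ on $B_{n+1}^2$ gives (6) for small $\delta$. ∎

**The general case.** Let $Z$ take values in $(0,1)$ and have a smooth distribution function $\Phi$. Choose $c_n>0$ so small that $\sum_n c_n\|\nu_n\|\le1$ and all derivatives of order at most $n$ of
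$$(t,x)\mapsto c_n\int\Phi(x-nf(t))\,\nu_n(df)$$
are bounded by $2^{-n}$.

Independently of $Z$, select $(n,f)$ with probability $c_n\nu_n(\{f\})$ and put $X_t=nf(t)+Z$. With the remaining probability put $X_t=Z$. The distribution function $F_t(x)$ of $X_t$ is jointly smooth in $(t,x)$. Hence $V_t=F_t(X_t)$ has smooth paths and uniform margins.

Put $\Psi(x)=\sum_nc_nP(n+Z>x)$. This function is positive and continuous, and tends to $0$ as $x\to\infty$. For $x>1$, only terms with $n+Z>x$ contribute to exceedances of $x$. Applying (6) with $u=(x-Z)/n$ gives, for fixed $s,t$,
$$P(X_s>x,\ X_t>x)=\Psi(x)\big(\chi(s,t)+o(1)\big)\qquad(x\to\infty).$$
The events $\{X_t>x\}$ and $\{V_t>1-\Psi(x)\}$ are nested. By the case $s=t$, their probabilities differ by $o(\Psi(x))$. Thus $V$ has TCF $\chi$, which proves (b).

**The stationary case.** Suppose $\chi$ is translation invariant. We first arrange that
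$$\frac1{|B_n|}\int_{B_n}\chi_n(y,y+h)\,dy\longrightarrow\chi(0,h)\qquad\text{for every }h.\tag{7}$$
For fixed $n$, the continuous functions
$$h\mapsto\frac1{|B_n|}\int_{B_n}\chi_j(y,y+h)\,dy-\chi_j(0,h)$$
are uniformly bounded and tend pointwise to $0$ as $j\to\infty$. So they tend weakly to $0$ in $C(B_n)$. By Mazur's lemma, some convex combination with indices $j\ge n$ has norm at most $1/n$. Replace $\chi_n$ by the corresponding combination of the original $\chi_j$. The new functions are continuous TCFs, still converge to $\chi$, and satisfy (7). Apply Lemma 11 to them.

Choose $c_n>0$ with $\sum_nc_n\|\nu_n\|n^d<\infty$. Take a Poisson process of triples $(n,f,y)$ with intensity $c_n\nu_n(df)\,dy$, and attach to each triple the ball $y+B_{n+1}$. Almost surely every bounded set meets only finitely many balls. Keep a triple if its ball meets no other ball (Matérn thinning). The probability $q_n$ of being kept is positive and depends only on $n$. Put
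$$X_t=\sum_{(n,f,y)\text{ kept}}nf(t-y).$$
This process has smooth paths. It is stationary and mixing, being an equivariant factor of a homogeneous marked Poisson process.

The kept balls are disjoint. By Mecke's formula, for $x>0$, the probability that one kept triple makes both $X_0$ and $X_h$ exceed $x$ is
$$J_h(x)=\sum_{n>x}c_nq_n\int\nu_n\big(f(y)>x/n,\ f(y+h)>x/n\big)\,dy.$$
For fixed $h$, the integral equals $|B_n|(\chi(0,h)+o(1))$ as $n\to\infty$, uniformly in $x\in(0,n)$. To see this, use (6) on $B_{n-|h|}$, the bound $2^d$ on the remaining shell of volume $O(n^{d-1})$, and then (7). Since $J_0(x)=P(X_0>x)>0$, we obtain $J_h(x)/P(X_0>x)\to\chi(0,h)$.

The two exceedances may also come from different triples. The triple responsible for $X_h>x$ then has level $n>x$ and its ball covers $h$. Apply the bivariate Mecke formula, and drop the requirement that this second triple be kept. This bounds the probability of that event by
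$$J_0(x)\sum_{n>x}c_n\|\nu_n\|\,|B_{n+1}|=o(J_0(x)).$$
Hence $X$ has TCF $\chi$. ∎

**Remark.** The smooth process cannot in general be max-stable. Consider the TCF $(1-|s-t|)^+$ on $\mathbb R$. A sample-continuous max-stable realization would have, on $[-2,2]$, a continuous spectral process $Z\ge0$ with $EZ_t=1$ and $E\min(Z_s,Z_t)=(1-|s-t|)^+$; see [GHV].

Then $Z_sZ_{s+1}=0$ for all $s$. Also $E|Z_s-Z_t|=2|s-t|$ for $|s-t|\le1$, which forces $Z$ to be monotone on every interval of length at most 1. If $Z_0>0$, the component of $\{Z>0\}$ containing $0$ has length at most 1, and $Z$ vanishes at both its ends. This contradicts monotonicity, so $Z_0=0$ almost surely, contrary to $EZ_0=1$.

## 6. Proof of Theorem 4

We use one observation twice.

> $(\ast)$ If $n\ge3$ and $a\ne0$, the set $\{\chi:\chi a=0\}$ contains no facet of $\mathrm{TCF}_n$.

Indeed, choose distinct $i,i',j$ with $a_j\ne0$. Rows $i$ and $i'$ give independent equations, because only the first involves $\chi_{ij}$ and only the second involves $\chi_{i'j}$.

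**Parts (F) and (G).** The cut cone is generated by the vectors $\delta(A)_{ij}=|1_A(i)-1_A(j)|$. If $\chi_{ij}=\nu(i,j\in A)$, then $v_1-\chi=\frac12\int\delta(A)\,d\nu$. Conversely, each $v_1-\delta(A)$ is a TCF, given by unit masses on $A$ and its complement. So the facets of $\mathrm{TCF}_n$ through $v_1$ correspond to the facets of the cut cone under $d=v_1-\chi$.

A hypermetric inequality tight at $v_1$ has $\sum b_i\in\{0,1\}$ and becomes $\sum_{i<j}b_ib_jd_{ij}\le0$. If $\sum b_i=0$, equality means $b^\top\chi b=0$, so $\chi b=0$, and $(\ast)$ excludes a facet. If $\sum b_i=1$, it is a classical hypermetric inequality. For every $n\ge7$ the cut cone has facets not of this form [DL, Sections 26.5 and 30.6]. This proves (G).

Part (F) is known for $n\le6$ [FSS]. For $n\ge6$ take the test point from [FSS], with $x_{in}=1/2$ for $i<n$ and all other off-diagonal entries $0$. It satisfies the facet inequalities through $v_0$, which are $x_{ij}\ge0$. It also satisfies all those through $v_1$, since $v_1-x=\frac12\sum_{i<n}\delta(\{i\})$. But $a=(1,\dots,1,-2)$ gives $a^\top xa=5-n<0$.

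**Part (H).** We construct a singular TCF that lies on no hypermetric facet.

**Lemma 12.** For every sufficiently large $r$ there are a basis $u_1,\dots,u_8$ of $\mathbb Z^8$ and a vector $w\in\mathbb Z^8$ such that:

- $w\cdot u_j=0$ and $\|u_j\|_\infty<r$ for $j\le7$, and $w\cdot u_8=1$;
- no $v\in\mathbb Z^8$ with $\|v\|_\infty\le r$ has $w\cdot v=\pm1$.

*Proof.* Let $h_1,\dots,h_7\in\{\pm1\}^8$ be orthogonal. Let $M$ be the singular matrix with rows $2h_1,\dots,2h_7,\sum_jh_j$. The Smith normal form, followed by a permutation of columns, gives $M=PJQ$ with $P,Q\in GL_8(\mathbb Z)$ and $J$ an integer strictly upper triangular matrix.

Let $C$ be the largest absolute entry of $PQ$, and put $N=\lfloor(r-1-C)/2\rfloor$. The matrix $NM+PQ=P(NJ+I)Q$ is unimodular. Let the $u_j$ be its rows, and let $w$ be the last vector of the dual basis. The first assertion follows.

If $w\cdot v=1$, then $v=u_8+\sum_{j\le7}y_ju_j$ with integers $y_j$. Put $z_j=2y_j+1$, so that $\|z\|_2\ge\sqrt7$. Orthogonality gives $\|\sum_jz_jh_j\|_\infty\ge\|z\|_2$. For large $r$ we therefore have
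$$\|v\|_\infty\ge N\|z\|_2-C\Big(1+\sum_j|y_j|\Big)\ge(N-4C)\sqrt7>r.$$
The case $w\cdot v=-1$ follows by symmetry. ∎

Let $n$ be large and $r=\lfloor n/16\rfloor$. Choose disjoint $r$-element sets $P_1,Q_1,\dots,P_8,Q_8\subset\{1,\dots,n\}$. Define $v(x)$ and $a\in\mathbb Z^n$ by
$$v(x)_j=\sum_{p\in P_j}x_p-\sum_{q\in Q_j}x_q,\qquad a\cdot x=w\cdot v(x).$$
By Lemma 12, $a\cdot x\ne\pm1$ for all $x\in\{0,1\}^n$.

The set $Z=\{x\in\{0,1\}^n:a\cdot x=0\}$ is closed under complementation. With $x$ uniform on $Z$, the matrix $\chi_0=2E[xx^\top]$ is therefore a TCF, and $\chi_0a=0$.

If $\chi$ is the TCF of a binary vector $Y$, then
$$b^\top\chi b-\sum_ib_i=\frac{E[(b\cdot Y)(b\cdot Y-1)]}{EY_1}.\tag{8}$$
Suppose the hypermetric inequality of $b$ is tight at $\chi_0$. By (8), $b\cdot x\in\{0,1\}$ for all $x\in Z$. We determine all such $b$.

A *block* is a pair $\{p,q\}$ with $p\in P_j$ and $q\in Q_j$, or a singleton outside all the $P_j$ and $Q_j$. Blocks and disjoint unions of blocks lie in $Z$. So each block has $b$-weight 0 or 1, and any block disjoint from a block of weight 1 has weight 0.

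Suppose a pair $\{p,q\}$ has weight 1. Then $b$ equals a constant $\gamma$ on $P_j\setminus\{p\}$ and $-\gamma$ on $Q_j\setminus\{q\}$. The numbers $b_p-\gamma$ and $b_q+\gamma$ lie in $\{0,1\}$ and sum to 1. So in every case there is a vector $\epsilon$, either zero or a standard basis vector, such that $b-\epsilon$ has weight 0 on all blocks. Thus $(b-\epsilon)\cdot x=c\cdot v(x)$ for some $c\in\mathbb Z^8$.

For $j\le7$, each of $\pm u_j$ equals $v(x)$ for some $x\in Z$ with $\epsilon\cdot x=0$, because $\|u_j\|_\infty<r$. Hence both $\pm c\cdot u_j$ lie in $\{0,1\}$, so $c\cdot u_j=0$. It follows that $b=\epsilon+\ell a$ with $\ell=c\cdot u_8\in\mathbb Z$.

If $\ell=0$, the inequality is an identity. If $\ell\ne0$, then for binary $x$ the condition $b\cdot x\in\{0,1\}$ forces $|a\cdot x|\le1$, and hence $a\cdot x=0$. By (8), every TCF attaining equality then satisfies $\chi a=0$. By $(\ast)$, the inequality does not define a facet.

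So the finitely many hypermetric facet inequalities are all strict at $\chi_0$. For small $\eta>0$ they also hold at $(1+\eta)\chi_0-\eta I$. This matrix has unit diagonal, and its quadratic form at $a$ equals $-\eta\|a\|_2^2<0$. ∎
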